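\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Weakly commensurable groups]{Eigenvalue spaces and weakly commensurable arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the results of Prasad and Rapinchuk \cite{PR} on weakly commensurable subgroups of simple algebraic groups. Their main result has six parts, Theorems A--F, and we prove all six. The method is to attach to a semi-simple element the rational vector space spanned multiplicatively by its eigenvalues, and to let field automorphisms act on this space.

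Throughout, $G$ is a connected absolutely almost simple group over a field $F$ of characteristic zero, and $\overline{G}$ is its adjoint group.

\medskip

\noindent{\bf Definitions. 1.} Semi-simple elements $\gamma_1,\gamma_2\in G(F)$ are {\it weakly commensurable} if $\chi_1(\gamma_1)=\chi_2(\gamma_2)\neq1$ for some characters $\chi_i$ of maximal $F$-tori $T_i\ni\gamma_i$.

{\bf 2.} Subgroups $\Gamma_1,\Gamma_2\subset G(F)$ are {\it weakly commensurable} if every semi-simple element of infinite order in either one is weakly commensurable to such an element of the other.

\medskip

Let $K_\Gamma$ denote the field generated by the numbers $\tr\Ad\gamma$, $\gamma\in\Gamma$.

\medskip

\noindent{\bf Theorem A.} {\it Finitely generated, Zariski-dense, weakly commensurable subgroups $\Gamma_1,\Gamma_2$ of $G(F)$ satisfy $K_{\Gamma_1}=K_{\Gamma_2}$.}

\medskip

The other statements concern arithmetic groups. Let $K\subset F$ be a number field and $G_0$ an $F/K$-form of $\overline G$. Let $S$ be a finite set of places of $K$ that includes the archimedean ones, and assume that $G_0$ is isotropic at each nonarchimedean place in $S$. A subgroup of $G(F)$ is {\it $(G_0,K,S)$-arithmetic} if some $F$-isomorphism $\overline G\simeq G_0$ makes its image commensurable with $G_0(\cO_K(S))$. It is {\it $(K,S)$-arithmetic} if this holds for some $G_0$.

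In Theorems B--E, the groups $\Gamma_1,\Gamma_2\subset G(F)$ are Zariski-dense and weakly commensurable, and $\Gamma_i$ is $(G_i,K_i,S_i)$-arithmetic.

\medskip

\noindent{\bf Theorem B.} {\it We have $K_1=K_2=:K$ and $S_1=S_2=:S$.}

\medskip

\noindent{\bf Theorem C.} {\it If the type of $G$ is not $A_n$ $(n>1)$, $D_{2n+1}$ or $E_6$, then $G_1$ and $G_2$ are $K$-isomorphic. Consequently the images of $\Gamma_1$ and $\Gamma_2$ in $\overline G(F)$ are commensurable up to an $F$-automorphism of $\overline G$.}

\medskip

\noindent{\bf Theorem D.} {\it For fixed $\Gamma_1$, there are only finitely many possibilities for $G_2$ up to $K$-isomorphism, hence for $\Gamma_2$ up to commensurability in the sense of Theorem C.}

\medskip

\noindent{\bf Theorem E.} {\it The groups $G_1$ and $G_2$ have isomorphic Tits indices over $K$ and over every completion $K_v$. In particular, their $K$-ranks agree.}

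\medskip

The last statement assumes arithmeticity for only one of the groups.

\medskip

\noindent{\bf Theorem F.} {\it Let $F$ be a nondiscrete locally compact field, and let $\Gamma_1,\Gamma_2$ be weakly commensurable Zariski-dense lattices in $G(F)$. If $\Gamma_1$ is $(K,S)$-arithmetic, then so is $\Gamma_2$.}

\medskip

In \cite{PR}, Theorem C omits type $D_4$, which was settled by Garibaldi \cite{Ga}, and it relies on the separate paper \cite{PR2} for the other types $D_{2n}$. Our proof treats all the types at once. The applications to locally symmetric spaces are deduced from Theorems A--F in \cite[\S\S8,\,10]{PR}, in higher rank under Schanuel's conjecture. We do not repeat those deductions.

We now describe the proof. Write $\Lambda(\gamma)$ for the space spanned by the eigenvalues of $\Ad\gamma$. If $\gamma\in\Gamma_1$ is generic, then $\Lambda(\gamma)$ is an irreducible Galois module, and weak commensurability forces an {\it equality} $\Lambda(\gamma)=\Lambda(\gamma_2)$ with $\gamma_2\in\Gamma_2$ (Lemma \ref{L:key}). We use this equality in three ways.

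\begin{enumerate}
\item An automorphism $\sigma$ that fixes $K_{\Gamma_2}$ must preserve $\Lambda(\gamma)$. If $\sigma$ moved $K_{\Gamma_1}$, we could make the pair $(\gamma,\sigma\gamma)$ generic in $G\times G$, and then $\sigma$ would move $\Lambda(\gamma)$. This proves Theorem A. It replaces the comparison of splitting fields along two $p$-adic embeddings, with one torus split and one anisotropic, in \cite[\S5]{PR}.

\item If $\log|\cdot|_v$ vanishes on $\Lambda(\gamma_2)$, it vanishes on $\Lambda(\gamma)$. This gives Theorems B and F, without Weisfeiler's strong approximation theorem or the construction of $K_v$-regular elements.

\item The two Weyl groups coincide as groups of transformations of $\Lambda(\gamma)$, so they have the same chambers. This matches the local Tits indices, without the case analysis in the isogeny theorem of \cite[\S4]{PR}. One computation in the coweight lattice (Lemma \ref{L:lattice}) then gives Theorems C and E, without the classification of the real and $p$-adic forms of each type.
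\end{enumerate}

Much of this rests on earlier ideas. Generic elements, and the $p$-adic method by which we construct them in \S3, are due to Prasad and Rapinchuk \cite{PR1}; see \cite{PR3,PR5} for their abundance and \cite{PR4} for independent families. Lemma \ref{L:key} is a linear version of the first half of their isogeny theorem. The use of Goursat's lemma, and of tori that are maximally split at prescribed places, also comes from \cite{PR}. Lemma \ref{L:trace} is classical \cite{Vi,Ba}. As we recall it, \cite{CRR} also obtains arithmeticity from the traces of generic elements, and we claim no novelty for that idea in (2). The passage from $K_v$ to $K$ in Theorem E amounts to Harder's Hasse principle for flag varieties \cite{Ha}. Lemma \ref{L:lattice} is a dual form of the known fact that the Tits algebras determine the Tits class; see \cite{Ga}, whose plan for Theorem C we follow. We have not found the argument (1) in the literature.

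No result on weak commensurability or on generic elements is assumed below. We quote only general theorems on algebraic and arithmetic groups, and state them where they are used.

\medskip

\noindent{\bf Remark on the centre.} We define arithmeticity modulo the centre, as in \cite[\S3]{PR3}, whereas the preprint version of \cite{PR} uses $K$-forms of $G$ itself. A group arithmetic in that sense is arithmetic in ours, and an adjoint group has finitely many central covers, so Theorems B, D and E carry over. The isomorphism in Theorem C and the $K$-form in Theorem F lift from $\overline G$ to $G$ whenever the kernel of the universal covering of $G$ is stable under all diagram automorphisms. This leaves out only the half-spin groups and $\mathrm{SO}_8$, where one has to work modulo the centre. Indeed, the two half-spin quotients of a spin group need not be $K$-isomorphic, although their arithmetic subgroups are weakly commensurable.

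\medskip

{\it Notations and conventions.} We let $r$ be the absolute rank of $G$ and $\Omega$ an algebraic closure of $F$. For a subfield $L\subset\Omega$ we put $\cG_L=\mathrm{Aut}(\Omega/L)$. This group has fixed field $L$ and maps onto $\Ga(\overline L/L)$. For a torus $T$ we write $X_\Q(T)=X(T)\otimes\Q$. ``Bounded'' means relatively compact. Section numbers of \cite{PR} refer to the arXiv version.

\section{Preliminaries}

For a semi-simple $\gamma\in G(\Omega)$, let $\Lambda(\gamma)$ be the subspace of the $\Q$-vector space $\Omega^\times\otimes_\Z\Q$ spanned by the eigenvalues of $\Ad\gamma$. If $T$ is a maximal torus containing $\gamma$, then the roots span $X_\Q(T)$, so evaluation at $\gamma$ is a surjection
$$
e_\gamma\colon X_\Q(T)\longrightarrow\Lambda(\gamma).
$$
In particular $\dim\Lambda(\gamma)\leqslant r$. We call $\gamma$ {\it $L$-irreducible} if $\Lambda(\gamma)$ is an irreducible $\cG_L$-module of dimension $r$. We record two observations.

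\smallskip

(a) If $T$ and $\gamma$ are defined over $L$, then $e_\gamma$ is $\cG_L$-equivariant. If moreover $X_\Q(T)$ is irreducible and $\gamma$ has infinite order, then $e_\gamma$ is nonzero, hence bijective, and $\gamma$ is $L$-irreducible.

(b) If $\gamma\in\Gamma$, then $\Lambda(\gamma)$ is stable under $\cG_{K_\Gamma}$. Indeed, by Newton's identities the characteristic polynomial of $\Ad\gamma$ has coefficients in $K_\Gamma$.

\begin{lemma}\label{L:key}
Let $\Gamma_1,\Gamma_2$ be weakly commensurable, and let $L\supset K_{\Gamma_2}$. For every $L$-irreducible $\gamma_1\in\Gamma_1$ there is a semi-simple $\gamma_2\in\Gamma_2$ with $\Lambda(\gamma_1)=\Lambda(\gamma_2)$.
\end{lemma}

\begin{proof}
The element $\gamma_1$ has infinite order, so $\chi_1(\gamma_1)=\chi_2(\gamma_2)\neq1$ for some semi-simple $\gamma_2\in\Gamma_2$. Here $\chi_1\neq0$, and $e_{\gamma_1}$ is injective by dimension. Hence $\Lambda(\gamma_1)\cap\Lambda(\gamma_2)\neq0$. This intersection is $\cG_L$-stable by (b), so it is all of $\Lambda(\gamma_1)$. Finally, $\dim\Lambda(\gamma_2)\leqslant r$.
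\end{proof}

Weak commensurability will be used only through the conclusion of this lemma, which involves only the groups $\Ad\Gamma_i$. {\it From now on we therefore take $G$ to be adjoint}, and regard it as a closed subvariety of $\mathrm{End}\,\mathfrak g$, where $\mathfrak g$ is its Lie algebra.

\begin{lemma}\label{L:trace}
A Zariski-dense subgroup $\Gamma\subset G(F)$ contains a basis $\delta_1,\dots,\delta_m$ of $\mathrm{End}\,\mathfrak g$. Moreover, $\Gamma\subset G'(K_\Gamma)$ for some $F/K_\Gamma$-form $G'$ of $G$.
\end{lemma}

\begin{proof}
The first claim is Burnside's theorem, since $\Gamma$ acts absolutely irreducibly on $\mathfrak g$. The trace form is nondegenerate, and the numbers $\tr(\delta_i\delta_j)$ and $\tr(\delta_i\gamma)$, $\gamma\in\Gamma$, lie in $K_\Gamma$. So $\Gamma$ is contained in $A=\bigoplus_j K_\Gamma\delta_j$, which is therefore a $K_\Gamma$-form of the algebra $\mathrm{End}\,\mathfrak g$. Take for $G'$ the Zariski closure of $\Gamma$ in $\mathrm{GL}_{1,A}$.
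\end{proof}

We recall that $G_0(\cO_K(S))$ is finitely generated and is a lattice in $\prod_{v\in S}G_0(K_v)$, and that $G_0(K_v)$ is compact exactly when $G_0$ is $K_v$-anisotropic \cite[Theorems 5.11, 5.7, 3.1]{PlR}.

\begin{lemma}\label{L:arith}
Let $\Gamma\subset G_0(F)$ be Zariski-dense and commensurable with $G_0(\cO_K(S))$. Then $\Gamma\subset G_0(K)$ and $K_\Gamma=K$. A nonarchimedean place $v$ lies in $S$ if and only if $\Gamma$ is unbounded in $G_0(K_v)$.
\end{lemma}

\begin{proof}
Let $\Gamma'\subset G_0(K)$ be a normal subgroup of finite index in $\Gamma$. For $\gamma\in\Gamma$ and $\sigma\in\cG_K$, the element $\gamma^{-1}\sigma(\gamma)$ centralizes the Zariski-dense group $\Gamma'$, so it is trivial. Thus $\Gamma\subset G_0(K)$ and $K_\Gamma\subset K$.

View $\Gamma$ in the $\Q$-simple group $H=R_{K/\Q}G_0$. The Zariski-dense subgroup $H(\Q)$ commensurates $\Gamma$, so it normalizes the identity component of the Zariski closure of $\Gamma$. Hence $\Gamma$ is Zariski-dense in $H$. Over $\Omega$, the factors of $H$ are indexed by the embeddings $\tau\colon K\to\Omega$. Their adjoint traces are distinct functions on $H$, and they restrict to $\gamma\mapsto\tau(\tr\gamma)$ on $\Gamma$. So distinct embeddings of $K$ differ on $K_\Gamma$, that is, $K_\Gamma=K$.

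For $v\notin S$ the group $\Gamma$ is clearly bounded. Suppose that $v\in S$ is nonarchimedean and that $\Gamma$ has compact closure $C$ in $G_0(K_v)$. Then $C\times\prod_{w\in S\setminus\{v\}}G_0(K_w)$ contains a lattice, so it has finite covolume. Thus $G_0(K_v)$ has finite Haar measure and is compact, contrary to our assumption on $S$.
\end{proof}

\section{Irreducible elements}

Let $H$ be a split semi-simple group over a finitely generated field $L\subset\Omega$, with Weyl group $W$. For a maximal $L$-torus $T$ of $H$, the group $\cG_L$ acts on $X(T)$ through $W(H,T)$, which is identified with $W$ up to conjugation. We call $T$ {\it generic over $L$} if the image of $\cG_L$ is all of $W(H,T)$.

\begin{lemma}\label{L:local}
Let $R\subset L$ be a finitely generated ring. There are distinct, arbitrarily large primes $p_1,\dots,p_s$, embeddings $L\to\Q_{p_j}$ taking $R$ into $\Z_{p_j}$, and maximal $\Q_{p_j}$-tori $T_j$ of $H$ with the following property. A maximal $L$-torus that is $H(\Q_{p_j})$-conjugate to $T_j$ for every $j$ is generic over $L$.
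\end{lemma}

\begin{proof}
Write $W=\{w_1,\dots,w_s\}$. By Cassels' theorem \cite{Ca}, an embedding $L\to\Q_p$ taking $R$ into $\Z_p$ exists for infinitely many $p$. Choose $s$ such primes.

For $p=p_j$, take the Chevalley model of $H$ over $\Z_p$, with split maximal torus $T_0$, and let $n\in H(\Z_p)$ represent $w_j$. Let $\breve\Z_p$ be the completed maximal unramified extension of $\Z_p$. Lang's theorem and successive approximation give $g\in H(\breve\Z_p)$ with $g^{-1}\mathrm{Fr}(g)=n$. The torus $T_j=gT_0g^{-1}$ is then defined over $\Q_p$, and Frobenius acts on its characters as $w_j$.

If an $L$-torus is conjugate to every $T_j$, the image of $\cG_L$ meets every conjugacy class of $W$. A finite group is not the union of the conjugates of a proper subgroup, so the image is $W$.
\end{proof}

These local conditions are open. Namely, let $T$ be a maximal torus of a semi-simple group $H$ over a local field $k$. The map $(g,t)\mapsto gtg^{-1}$ on $H\times T$ is a submersion wherever $t$ is regular. So the $H(k)$-conjugates of the regular elements of $T(k)$ form an open set $U(T)$, and its closure contains $1$. In the same way, the conjugates of the regular elements of $\mathrm{Lie}\,T$ form a nonempty open subset of $\mathrm{Lie}\,H$.

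\begin{prop}\label{P:generic}
Let $G_0$ be a split form of $G$ over $L$, let $H$ be $G_0$ or $G_0\times G_0$, and let $\Gamma\subset H(L)$ be finitely generated and Zariski-dense. Then some finite-index subgroup of $\Gamma$ has a coset in $\Gamma$ consisting of semi-simple elements whose components are $L$-irreducible. If $H=G_0\times G_0$, the elements $(\gamma',\gamma'')$ of this coset also satisfy $\Lambda(\gamma')\neq\Lambda(\gamma'')$.
\end{prop}

\begin{proof}
Apply Lemma \ref{L:local}, with odd primes, to the ring generated by the matrix entries of $\Gamma$. After passing to a subgroup of finite index, we may assume that all components of all elements of $\Gamma$ are congruent to $1$ modulo each $p_j$. Then every nontrivial component has infinite order, and the closure $C_j$ of $\Gamma$ in $H(\Q_{p_j})$ is a pro-$p_j$ group.

The group $C_j$ is a compact $p_j$-adic Lie group \cite[Ch.~III, \S8]{Bou}. Its Lie algebra is normalized by $\Gamma$, hence by $H$, so it is a sum of simple factors of $\mathrm{Lie}\,H$. No factor is missing, since $\Gamma$ has infinite image in each factor of $H$. Thus $C_j$ is open in $H(\Q_{p_j})$.

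As the primes are distinct, $\Gamma$ is dense in the profinite group $\prod_jC_j$. The nonempty open subset $\prod_j(C_j\cap U(T_j))$ therefore contains a coset of a finite-index subgroup of $\Gamma$. Every element $\gamma$ of this coset is regular semi-simple, and its maximal torus is generic over $L$. The components of $\gamma$ are nontrivial, so they have infinite order. The Weyl group of $G_0$ acts irreducibly, so they are $L$-irreducible by (a).

Finally, if $H=G_0\times G_0$, some element of $\cG_L$ acts on the characters as $(w,1)$ with $w\neq1$. It is trivial on $\Lambda(\gamma'')$ but not on $\Lambda(\gamma')$.
\end{proof}

In an arithmetic group we can also prescribe local ranks.

\begin{prop}\label{P:torus}
Let $\Gamma\subset G_0(K)$ be Zariski-dense and $(G_0,K,S)$-arithmetic. Let $L/K$ be a finite extension splitting $G_0$, and $V\supset S$ a finite set of places of $K$. Then $G_0$ has a maximal $K$-torus $T$ such that $T$ is generic over $L$, $\rk_{K_v}T=\rk_{K_v}G_0$ for all $v\in V$, and $\Gamma\cap T(K)$ contains an $L$-irreducible element.
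\end{prop}

\begin{proof}
Take the primes of Lemma \ref{L:local} different from those below $V$. The embeddings define places $v_j$ of $K$ with $K_{v_j}=\Q_{p_j}$. By weak approximation in the vector space $\mathrm{Lie}\,G_0$, there is a regular semi-simple $K$-rational element whose centralizer $T$ is conjugate to $T_j$ at each $v_j$, and to a maximal torus of largest $K_v$-rank at each $v\in V$. Then $T$ is generic over $L$, and in particular $K$-anisotropic.

By Dirichlet's theorem for tori \cite[Theorem 5.12]{PlR}, the abelian group $T(\cO_K(S))$ has rank
$$
\sum_{v\in S}\rk_{K_v}T-\rk_KT=\sum_{v\in S}\rk_{K_v}G_0 .
$$
This is positive, because $\prod_{v\in S}G_0(K_v)$ contains the infinite discrete group $\Gamma$. So $\Gamma\cap T(K)$ has an element of infinite order, which is $L$-irreducible by (a).
\end{proof}

\section{Proof of Theorems A, B and F}

{\bf Proof of Theorem A.} Over $\Omega$ we identify $G$ with a split group over $\Q$, so that $\mathrm{Aut}\,\Omega$ acts on $G(\Omega)$. By symmetry, it suffices to show that every $\sigma\in\cG_{K_{\Gamma_2}}$ fixes $K_{\Gamma_1}$ pointwise. Suppose that $\sigma$ does not, and put
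$$
\Gamma=\{(\gamma,\sigma\gamma)\mid\gamma\in\Gamma_1\}\subset G(\Omega)\times G(\Omega).
$$
The Zariski closure of $\Gamma$ projects onto both factors, which are simple groups. By Goursat's lemma it is either $G\times G$ or the graph of an automorphism of $G$. Automorphisms preserve the adjoint trace, so the second case would give $\sigma(\tr\gamma)=\tr(\sigma\gamma)=\tr\gamma$ for all $\gamma\in\Gamma_1$. Hence $\Gamma$ is Zariski-dense in $G\times G$.

Let $L$ be the finitely generated field generated by the matrix entries of $\Gamma$ and $\Gamma_2$. Proposition \ref{P:generic} gives an $L$-irreducible $\gamma\in\Gamma_1$ with
$$
\Lambda(\gamma)\neq\Lambda(\sigma\gamma)=\sigma\Lambda(\gamma).
$$
But $\Lambda(\gamma)=\Lambda(\gamma_2)$ for some $\gamma_2\in\Gamma_2$ by Lemma \ref{L:key}, and $\Lambda(\gamma_2)$ is $\sigma$-stable by (b). This is a contradiction. \hfill$\Box$

\medskip

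Theorems B and F both follow from the next proposition.

\begin{prop}\label{P:bounded}
Let $G_1,G_2$ be forms of $G$ over a number field $K$, and let $\Gamma_i\subset G_i(K)$ be finitely generated, Zariski-dense and weakly commensurable. If $\Gamma_2$ is bounded at a place $v$ of $K$, then so is $\Gamma_1$.
\end{prop}

\begin{proof}
Extend $|\cdot|_v$ to $\overline K$. The eigenvalues of the elements of $\Gamma_2$ have absolute value $1$, so the $\Q$-linear map $\log|\cdot|_v$ vanishes on every $\Lambda(\gamma_2)$. Let $L/K$ be a finite extension splitting $G_1$, and let $\gamma_0\Gamma'\subset\Gamma_1$ be a coset as in Proposition \ref{P:generic}. By Lemma \ref{L:key}, $\log|\cdot|_v$ vanishes on $\Lambda(\gamma)$ for all $\gamma\in\gamma_0\Gamma'$. Hence the trace is bounded on $\gamma_0\Gamma'$.

Choose a basis $\delta_1,\dots,\delta_m\in\Gamma'$ of $\mathrm{End}(\mathrm{Lie}\,G_1)$, by Lemma \ref{L:trace}. The linear forms $x\mapsto\tr(\gamma_0\delta_jx)$ are coordinates on this space, and they are bounded on $\Gamma'$. So $\Gamma'$ is bounded, and therefore so is $\Gamma_1$.
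\end{proof}

{\bf Proof of Theorem B.} Theorem A and Lemma \ref{L:arith} give $K_1=K_2$. By the same lemma, the nonarchimedean places of $S_i$ are those where $\Gamma_i$ is unbounded. Proposition \ref{P:bounded} now gives $S_1=S_2$. \hfill$\Box$

\medskip

{\bf Proof of Theorem F.} The passage to the adjoint group takes lattices to lattices, and lattices in $G(F)$ are finitely generated \cite[Ch.~IX, \S3]{M}. Let $\Gamma_1$ be $(G_1,K,S)$-arithmetic. Theorem A and Lemma \ref{L:arith} give $K_{\Gamma_2}=K$. So $\Gamma_2\subset G_2(K)$ for an $F/K$-form $G_2$ of $G$, by Lemma \ref{L:trace}.

Let $v_0$ be the place of $K$ induced by $F$. Each $\Gamma_i$ is infinite and discrete in $G_i(K_{v_0})$. Hence $v_0\in S$, and $G_2$ is isotropic at $v_0$. Put $B=\prod_{v\in S\setminus\{v_0\}}G_1(K_v)$. For a small neighbourhood $U$ of $1$ in $G_1(K_{v_0})$, the set $U\times B$ injects into $(G_1(K_{v_0})\times B)/\Gamma_1$, which has finite volume. So $B$ has finite Haar measure and is compact. It follows that the places in $S\setminus\{v_0\}$ are real, and that $\Gamma_1$ is bounded at every $v\neq v_0$. By Proposition \ref{P:bounded}, $\Gamma_2$ is also bounded at every $v\neq v_0$.

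Being finitely generated, $\Gamma_2$ is integral at almost all places. Since it is bounded at the remaining places outside $S$, the group $\Gamma_2\cap G_2(\cO_K(S))$ has finite index in $\Gamma_2$, and so it is a lattice in $G(F)$.

For $v\in S\setminus\{v_0\}$, the closure of $\Gamma_2$ in $G_2(K_v)$ is compact and Zariski-dense. Compact subgroups of $\mathrm{GL}_n(\R)$ are real algebraic, so $G_2(K_v)$ is compact. Thus $G_2(\cO_K(S))$ is discrete in $G_2(K_{v_0})$, hence in $G(F)$. A lattice has finite index in any discrete group containing it. Therefore $\Gamma_2$ is commensurable with $G_2(\cO_K(S))$. \hfill$\Box$

\section{The invariance of the local Tits indices}

In the rest of the paper, $\Gamma_i\subset G_i(K)$ are as in Theorems B--E. For each place $v$ we fix a decomposition group $\mathcal D_v\subset\Ga(\overline K/K)$.

Let $\Delta_i$ be the Dynkin diagram of $G_i$. For $k=K$ or $K_v$, let $\Theta_i(k)\subset\Delta_i$ be the type of a minimal parabolic $k$-subgroup, that is, the set of non-distinguished vertices. The {\it Tits index} of $G_i/k$ consists of $\Delta_i$, the $*$-action of $\Ga(\overline k/k)$ on it, and the subset $\Theta_i(k)$; see \cite{Ti}. The group $G_i$ is quasi-split over $K_v$, so that $\Theta_i(K_v)=\emptyset$, for almost all $v$ \cite[Theorem 6.7]{PlR}.

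\begin{prop}\label{P:index}
There is an isomorphism of Dynkin diagrams $\Delta_1\to\Delta_2$ that commutes with the $*$-action of $\Ga(\overline K/K)$ and carries $\Theta_1(K_v)$ onto $\Theta_2(K_v)$ for every $v$.
\end{prop}

\begin{proof}
Let $L/K$ be a finite extension splitting both groups. Let $V\supset S$ be a finite set of places outside which both are quasi-split. Proposition \ref{P:torus} provides a torus $T_1\subset G_1$ and an $L$-irreducible $\gamma_1\in\Gamma_1\cap T_1(K)$. Take $\gamma_2$ as in Lemma \ref{L:key}, and a maximal $K$-torus $T_2$ of $G_2$ containing it. The evaluation maps are Galois-equivariant isomorphisms
$$
X_\Q(T_1)\simeq\Lambda(\gamma_1)=\Lambda(\gamma_2)\simeq X_\Q(T_2).
$$
We use them to identify the dual spaces $X_*(T_i)\otimes\Q$ with a single Galois module $Y$.

The image of $\Ga(\overline K/L)$ in $\mathrm{GL}(Y)$ equals $W(G_1,T_1)$ and is contained in $W(G_2,T_2)$. These two groups have the same order, so they are one group $W$. Next, for $v\in V$,
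$$
\rk_{K_v}G_1=\dim Y^{\mathcal D_v}=\rk_{K_v}T_2\leqslant\rk_{K_v}G_2 .
$$
Since $V$ can be made to contain any given place, symmetry gives $\rk_{K_v}G_1=\rk_{K_v}G_2$ for all $v$. So for $v\in V$ and for both $i$, the space $Y^{\mathcal D_v}$ is spanned by the cocharacters of a maximal $K_v$-split torus of $G_i$.

Fix a chamber $C$ of the reflection group $W$. The following descriptions do not depend on $i$.
\begin{itemize}
\item The vertices of $\Delta_i$ are the walls of $C$. The Coxeter graph is given by the orders of the products of the wall reflections.
\item The $*$-action of $\sigma$ is that of $w_\sigma\sigma$, where $w_\sigma\in W$ takes $\sigma C$ to $C$.
\item For $v\in V$, a point $y\in Y^{\mathcal D_v}$ in general position defines a minimal parabolic $K_v$-subgroup of $G_i$. So $\Theta_i(K_v)$ is the set of walls containing the $W$-conjugate of $y$ in $\overline C$. For $v\notin V$, the set $\Theta_i(K_v)$ is empty.
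\end{itemize}
We thus obtain an isomorphism of Coxeter graphs with the required properties.

The two diagrams have the same type. Outside types $B_2$, $F_4$ and $G_2$, every automorphism of the Coxeter graph preserves the Dynkin diagram, and we are done. In these three types the $*$-action is trivial, and the rank determines the set of distinguished vertices \cite[Table II]{Ti}. So the unique isomorphism of Dynkin diagrams has the required properties.
\end{proof}

\section{Proof of Theorems C, D and E}

We identify $\Delta_1$ and $\Delta_2$ with one diagram $\Delta$ by Proposition \ref{P:index}. Let $G^q$ be the quasi-split adjoint $K$-group with this diagram and $*$-action, and let $T^q$ be a maximal $K$-torus of a Borel $K$-subgroup. Choose $\overline K$-isomorphisms $G^q\to G_i$ inducing the identity on $\Delta$. Their cocycles are inner, so they define classes $\xi_i\in H^1(K,G^q)$ such that $G_i$ is the twist of $G^q$ by $\xi_i$. We write $\xi_{i,v}$ for the localizations.

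For $\Theta\subset\Delta$, let $M_\Theta\supset T^q$ be the standard Levi subgroup with simple roots $\Theta$. We use three standard facts, in which $k$ is $K$ or $K_v$.

\smallskip

(H1) {\it If $\Theta$ is stable under $\Ga(\overline k/k)$, then $\Theta_i(k)\subset\Theta$ if and only if $\xi_i$ comes, over $k$, from $H^1(k,M_\Theta)$.} Both conditions say that the twisted variety of parabolic subgroups of type $\Theta$ has a $k$-point; see \cite[Ch.~I, \S5.4]{S}.

\smallskip

(H2) {\it The sets $H^1(K_v,G^q)$ are finite, and $H^1(K,G^q)\to\prod_vH^1(K_v,G^q)$ is injective} \cite[Theorems 6.14, 6.22]{PlR}.

\smallskip

(H3) For a connected reductive $k$-group $M$, let $\pi_1(M)$ be the cocharacter lattice of a maximal torus modulo the coroots. Let $A_k(M)$ be the torsion subgroup of its $\Ga(\overline k/k)$-coinvariants. {\it There are pointed maps $\kappa_v\colon H^1(K_v,M)\to A_{K_v}(M)$, functorial in $M$ and bijective for nonarchimedean $v$. For $M$ over $K$, a family of local classes $\eta_v$, almost all trivial, comes from $H^1(K,M)$ if and only if the images of the $\kappa_v(\eta_v)$ in $A_K(M)$ have sum zero} (\cite[1.2, 2.6]{Ko}, \cite[\S5]{Bor}).

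\smallskip

The centre $Z_\Theta$ of $M_\Theta$ has character lattice $\Z\Delta/\Z\Theta$, which has a basis permuted by the Galois group. So $H^1(k,Z_\Theta)=1$ by Hilbert's Theorem 90. In particular $H^1(k,T^q)=1$. By (H1), $\xi_{i,v}$ is then trivial whenever $G_i$ is quasi-split over $K_v$.

\begin{lemma}\label{L:lattice}
The group $A_k(G^q)$ embeds in the group of functions $\Delta\to\Q/\Z$ in such a way that, for every Galois-stable $\Theta$, the map $A_k(M_\Theta)\to A_k(G^q)$ is an isomorphism onto the subgroup of elements supported in $\Theta$.
\end{lemma}

\begin{proof}
The Galois group permutes the fundamental coweights, which form a basis of $X_*(T^q)$. So the group $N$ of coinvariants of $X_*(T^q)$ is free, of rank equal to the number of orbits $O\subset\Delta$. The simple coroots in an orbit $O$ have a common image $a_O\in N$. The $a_O$ span a subgroup of finite index, so they form a basis of $N\otimes\Q$.

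Put $N_\Theta=\bigoplus_{O\subset\Theta}\Z a_O$. The coinvariants of $\pi_1(M_\Theta)$ are $N/N_\Theta$. Hence
$$
A_k(M_\Theta)=(N\cap\Q N_\Theta)/N_\Theta,\qquad
A_k(G^q)=N/N_\Delta\subset\bigoplus_O(\Q/\Z)\,a_O .
$$
The coordinates define the embedding. The map $A_k(M_\Theta)\to A_k(G^q)$ is injective because $N_\Delta\cap\Q N_\Theta=N_\Theta$. Its image is as stated, because an element of $N$ with integral coordinates outside $\Theta$ lies in $N_\Delta+(N\cap\Q N_\Theta)$.
\end{proof}

{\bf Proof of Theorem C.} By (H2), it suffices to show that $\xi_{1,v}=\xi_{2,v}$ for each noncomplex place $v$. Put $\Theta=\Theta_1(K_v)=\Theta_2(K_v)$.

Let $v$ be nonarchimedean. By (H1), (H3) and Lemma \ref{L:lattice}, the support of $\kappa_v(\xi_{i,v})$ is exactly $\Theta$. For the types in question $\pi_1(G^q)$ is killed by $2$. So both functions $\kappa_v(\xi_{i,v})$ equal $1/2$ on $\Theta$ and $0$ elsewhere. As $\kappa_v$ is bijective, $\xi_{1,v}=\xi_{2,v}$.

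Let $v$ be real. By (H1), $\xi_{i,v}$ lifts to $\eta_i\in H^1(\R,M_\Theta)$. The twist of $M_\Theta$ by $\eta_i$ is a Levi subgroup of a minimal parabolic $\R$-subgroup of $G_i$, so the twist of $M_\Theta/Z_\Theta$ is compact. Any two compact real structures on a complex semi-simple group are conjugate by an inner automorphism. Hence $\eta_1$ and $\eta_2$ have the same image in $H^1(\R,M_\Theta/Z_\Theta)$. Since $Z_\Theta$ is central and $H^1(\R,Z_\Theta)=1$, we get $\eta_1=\eta_2$.

Thus $G_1\simeq G_2$ over $K$. A $K$-isomorphism takes $G_1(\cO_K(S))$ to a group commensurable with $G_2(\cO_K(S))$, which gives the last assertion. \hfill$\Box$

\medskip

{\bf Proof of Theorem D.} The group $G^q$ depends only on $G_1$. By Proposition \ref{P:index}, the class $\xi_{2,v}$ is trivial outside the finite set of places where $G_1$ is not quasi-split. By (H2), this leaves finitely many possibilities for $\xi_2$. \hfill$\Box$

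\medskip

{\bf Proof of Theorem E.} Proposition \ref{P:index} is the statement over each $K_v$. Over $K$, it suffices by symmetry to show that $\Theta_2(K)$ is contained in $\Theta:=\Theta_1(K)$.

For every $v$ we have $\Theta_2(K_v)=\Theta_1(K_v)\subset\Theta$. By (H1), $\xi_{2,v}$ lifts to some $\eta_v\in H^1(K_v,M_\Theta)$, which we can take trivial for almost all $v$. The sum of the $\kappa_v(\eta_v)$ in $A_K(M_\Theta)$ maps to zero in $A_K(G^q)$, because $\xi_2$ is a global class. By Lemma \ref{L:lattice}, the sum is itself zero. So by (H3) the family $(\eta_v)$ comes from some $\eta\in H^1(K,M_\Theta)$. The image of $\eta$ in $H^1(K,G^q)$ agrees with $\xi_2$ at every place, hence equals $\xi_2$ by (H2). Now (H1) gives $\Theta_2(K)\subset\Theta$. \hfill$\Box$

\end{document}
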